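\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\J{\mathcal{J}}
\newcommand\cO{\mathcal{O}}
\newcommand\lie{\mathfrak}
\newcommand\g{\mathfrak{g}}
\newcommand\eps{\epsilon}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Kirwan surjectivity for generalized complex quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group act on a twisted generalized complex manifold with proper moment map. We prove that the Kirwan map is surjective, in both ordinary and twisted cohomology, whenever the action on the level set is locally free. For compact manifolds the level may be arbitrary, which confirms an expectation of Baird and Lin. Twisted surjectivity holds for all proper moment maps and all levels if and only if the group has rank at most one.
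\end{abstract}
\maketitle

\section{Introduction}

Let a compact Lie group $G$ act on a compact symplectic manifold $M$ with moment map $\mu:M\to\g^*$. Kirwan \cite{Kir} proved that the restriction $H_G(M)\to H_G(\mu^{-1}(0))$ is onto, by showing that $|\mu|^2$ is equivariantly perfect. Her theorem is the basic tool for computing the cohomology of symplectic quotients.

Lin and Tolman \cite{LT} defined Hamiltonian actions and quotients for generalized complex manifolds twisted by a closed $3$-form $H$. Such an action comes with a moment map $\mu$ and a moment one-form $\alpha$, and $H+\alpha$ is equivariantly closed. The natural invariant is then the twisted equivariant cohomology $H_G(M;H+\alpha)$ of \cite{HU,Lin}.

Nitta \cite{Nit} showed that when $M$ is compact, each component $\mu^\xi$ is Morse--Bott with critical set $M^\xi=\{\xi_M=0\}$. Thus $\mu$ is a \emph{nondegenerate abstract moment map} in the sense of \cite{GGK}. Using this, Baird and Lin \cite[Theorem 1.4]{BL} proved twisted Kirwan surjectivity when $G$ is a torus, $M$ is compact and the level is regular. They expected the same for every compact connected group. We know of no later extension of their theorem.

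There is a real obstacle to dropping compactness. On a noncompact component of $M^\xi$ the function $\mu^\xi$ is pluriharmonic but need not be constant, even if $\mu$ is proper. Nitta's convexity theorem for proper moment maps \cite[Theorem B]{Nit} accordingly carries an extra nondegeneracy hypothesis.

Our main result removes all three restrictions. We write $G_a$ for the stabilizer of $a\in\g^*$.

\begin{theorem}[Kirwan surjectivity]\label{main}
Let a compact Lie group $G$ act in a Hamiltonian fashion on an $H$-twisted generalized complex manifold $M$, with proper moment map $\mu$ and moment one-form $\alpha$. Let $a\in\g^*$. The restriction map
\[
H_{G_a}(M;H+\alpha)\longrightarrow H_{G_a}(\mu^{-1}(a);H+\alpha)
\]
is surjective in each of the following cases:
\begin{itemize}
\item[(a)] $M$ is compact or, more generally, some component of $\mu$ is proper and bounded below;
\item[(b)] $G_a$ acts locally freely on $\mu^{-1}(a)$;
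\item[(c)] $G$ has rank at most one.
\end{itemize}
In cases (a) and (b) the restriction map in ordinary equivariant cohomology is also surjective.
\end{theorem}

If $G$ acts freely on $\mu^{-1}(0)$, the target for $a=0$ is the twisted cohomology of the generalized complex quotient \cite[\S2.2]{BL}. So
\[
H_G(M;H+\alpha)\longrightarrow H(\mu^{-1}(0)/G;\widetilde H)
\]
is onto for every proper moment map for which this quotient is defined. The key to case (b) is that the existence of one quotient rules out the obstacle above on all of $M$.

\begin{theorem}[Nondegeneracy]\label{nondeg}
In the setting of Theorem \ref{main}, let $M$ be connected. Suppose that some nonempty fibre of $\mu$ consists of points with finite stabilizers. Then $\mu$ is a nondegenerate abstract moment map, and $\alpha^\xi$ vanishes along $M^\xi$ for all $\xi\in\g$.
\end{theorem}

Cases (a) and (b) then follow from a theorem on abstract moment maps. For an equivariant $3$-form $\eta$, let $\eta^1(\xi)$ denote the $1$-form part of $\eta(\xi)$.

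\begin{theorem}\label{abstract}
Let $G$ be a compact Lie group and $\mu:M\to\g^*$ a proper nondegenerate abstract moment map. Let $\eta\in\Omega^3_G(M)$ be closed, and suppose that $\eta^1(\xi)$ pulls back to an exact form on $M^\xi$ for each $\xi\in\g$. Then $H_{G_a}(M;\eta)\to H_{G_a}(\mu^{-1}(a);\eta)$ is surjective for every $a\in\g^*$.
\end{theorem}

The corresponding result \cite[Theorem 3.4]{BL} concerns tori and compact manifolds. It also assumes an invariant almost complex structure, which Baird and Lin suspected to be unnecessary.

Finally, the rank bound in (c) is optimal, and in (b) one cannot replace local freeness by regularity of the level.

\begin{theorem}\label{sharp}
Every compact Lie group $G$ of rank at least two has a Hamiltonian action on a twisted generalized complex manifold such that $\mu$ is proper, $0$ is a regular value, and $H_G(M;H+\alpha)\to H_G(\mu^{-1}(0);H+\alpha)$ is not surjective.
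\end{theorem}

Our proof of Theorem \ref{abstract} follows the plan of Kirwan and Atiyah--Bott \cite{Kir,AB}. For other treatments of $|\mu|^2$, which use a symplectic or at least a nondegenerate $2$-form, see Holm--Karshon \cite{HK} and Hu--Wang \cite{HW}. The proof of Theorem \ref{nondeg} combines Nitta's use of the maximum principle with a connectedness argument in the spirit of Atiyah \cite{At}.

Section \ref{coh} sets up twisted cohomology for closed subsets. Section \ref{morse} develops the Morse theory of $|\mu|^2$ and proves Theorem \ref{abstract}. Section \ref{gmm} proves Theorem \ref{nondeg}, and Section \ref{final} proves Theorems \ref{main} and \ref{sharp}. Two analytic lemmas are proved in the appendices.

\section{Review of twisted equivariant cohomology}\label{coh}

\subsection{Definitions}
Let $(\Omega_G(M),d_G)$ be the Cartan complex \cite{GS}, and let $\eta\in\Omega^3_G(M)$ be closed. Since our level sets may be singular, we work with germs. For closed invariant sets $X'\subset X\subset M$, let $\Omega_G^k(X,X')$ be the space of germs along $X$ of equivariant $k$-forms that vanish near $X'$. Put
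\[
H_G(X,X';\eta)=H\Big(\prod_k\Omega_G^k(X,X'),\ d_G+\eta\wedge\Big).
\]
Cutoff functions show that $\Omega_G^k(X)\to\Omega_G^k(X')$ is onto. So each pair has a six term exact sequence.

By the equivariant de Rham theorem and tautness, the untwisted complex $\Omega_G(X,X')$ computes the Alexander--Spanier cohomology of the Borel construction. This theory is homotopy invariant and is continuous under decreasing intersections of compact sets. For a compact pair it is the compactly supported cohomology of $X\setminus X'$, so it satisfies strong excision. For these facts apply \cite[Chapter 6]{Sp} to compact approximations of $EG$.

\subsection{Basic properties}
The next lemma is from \cite[\S2.2]{BL}.

\begin{lemma}\label{compare}
(i) Let a homogeneous chain map between two of the untwisted complexes above commute with $\eta\wedge$. If it is a quasi-isomorphism, it induces an isomorphism in twisted cohomology.

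(ii) If $b$ is an equivariant $2$-form, multiplication by $e^{-b}$ intertwines $d_G+\eta$ with $d_G+\eta+d_Gb$.
\end{lemma}

\begin{proof}
In (i), the mapping cone is acyclic and bounded below. A twisted cocycle in its completion is shown to be exact by removing its lowest term repeatedly. Part (ii) is the Leibniz rule.
\end{proof}

Hence the three properties above hold for restriction maps in twisted cohomology. For a submanifold $X$ we recover the usual groups, and germs may be taken in any invariant submanifold containing $X$. For a closed subgroup $K\subset G$, restriction gives an isomorphism
\begin{equation}\label{induce}
H_G(G\times_KX,\,G\times_KX';\eta)\cong H_K(X,X';\eta).
\end{equation}

For the next two lemmas, let $K$ be compact and connected, and let $\beta\ne0$ be central in $\lie k$. Let $F$ be a $K$-manifold with $\beta_F=0$, and let $B'\subset B$ be compact invariant subsets of $F$. Let $p:E\to F$ be a Euclidean $K$-vector bundle on whose fibres $\beta$ acts invertibly. This action gives $E$ an invariant complex structure, hence an orientation. The twisted Thom isomorphism is due to Hu and Uribe \cite{HU}. We need it in the following form.

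\begin{lemma}\label{thom}
Let $P$ be a closed disc bundle in $E|_B$, and let $P'$ be the union of its sphere bundle with $P|_{B'}$. Let $\eta$ be a closed equivariant $3$-form on a larger disc bundle over $F$. There is an isomorphism $H_K(B,B';\eta)\to H_K(P,P';\eta)$ whose composite with restriction to $(B,B')$ is multiplication by an equivariant Euler form $e$ of $E$.
\end{lemma}

\begin{proof}
Let $i$ be the zero section. The radial homotopy gives $\eta=p^*i^*\eta+d_Kb$ with $i^*b=0$. Let $\tau$ be an equivariant Thom form supported in the open discs, and let $e=i^*\tau$. The map $\omega\mapsto e^{-b}\wedge p^*\omega\wedge\tau$ is an isomorphism by the untwisted Thom theorem and Lemma \ref{compare}.
\end{proof}

Let $u\in\lie k^*$ be the invariant linear form with $u(\beta)=1$ that vanishes on $\beta^\perp$. The following is a version of the lemma of Atiyah and Bott \cite[\S13]{AB}.

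\begin{lemma}\label{euler}
If $\eta^1(\beta)$ is exact on $F$, then multiplication by $e$ and multiplication by $u$ are injective on $H_K(B,B';\eta)$.
\end{lemma}

\begin{proof}
We may assume that $F$ is connected, so that $E$ has constant rank $2r$. Write $\eta^1(\beta)=dh$ with $h$ invariant. Subtracting $d_K(uh)$ from $\eta$, we may assume $\eta^1(\beta)=0$.

Now $\Omega_K(B,B')=\Omega'[u]$, where $\Omega'$ consists of the germs that do not involve $u$. Both $d_K$ and $\eta\wedge$ act coefficientwise. The form $e$ is a polynomial in $u$ of degree $r$ with closed even coefficients. Its leading coefficient is a constant, proportional to the product of the weights of $\beta$, and so is nonzero.

Every element of $\Omega'[u]$ is therefore uniquely $eq+q'$ with $\deg_uq'<r$. By uniqueness, the homogeneous map $eq+q'\mapsto q$ commutes with $d_K$ and $\eta\wedge$. It extends to the completed complex, where it is a chain map left inverse to multiplication by $e$. The same argument applies to $u$.
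\end{proof}

\section{Morse theory}\label{morse}

Identify $\g^*$ with $\g$ by an invariant inner product. Let $\mu:M\to\g$ be proper and equivariant, and put
\[
f=\tfrac12|\mu|^2,\qquad M_{\le t}=f^{-1}(-\infty,t].
\]

\begin{remark}\label{shift}
To prove surjectivity we may assume that $G$ is connected and $a=0$. First, the complex for $G_a$ is the invariant part of the complex for its identity component, and surjectivity passes to invariants by averaging. Next let $G$ be connected, and let $\cO$ be the coadjoint orbit of $a$. On $M\times\cO=G\times_{G_a}M$ take the proper map $(x,p)\mapsto\mu(x)-p$ and the pullback of $\eta$. By \eqref{induce}, restriction to its zero level is the map we want. The product with the symplectic manifold $\cO$ preserves the class of Hamiltonian generalized complex manifolds, and also the hypotheses of Theorem \ref{abstract}.
\end{remark}

For the rest of this section $G$ is connected.

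\begin{definition}
We call $\mu$ \textbf{normally nondegenerate} if, for every $\xi\in\g$ and every critical point $x$ of $\mu^\xi$, we have $x\in M^\xi$ and $\ker\Hess_x\mu^\xi\subset T_xM^\xi$.
\end{definition}

Nondegenerate abstract moment maps have this property. So does every generalized moment map (Lemma \ref{normally}). We assume it from now on.

Since $df_x=d\mu^\beta_x$ for $\beta=\mu(x)$, the critical set of $f$ is the union of the compact sets
\[
C_\beta=\mu^{-1}(\beta)\cap\Crit(\mu^\beta)\subset M^\beta .
\]
We will use the identity
\begin{equation}\label{square}
f=\mu^\beta-\tfrac12|\beta|^2+\tfrac12|\mu-\beta|^2 .
\end{equation}

\begin{proposition}\label{normalform}
Let $\beta\neq0$ and $K=G_\beta$. There are a $K$-invariant neighborhood $F$ of $C_\beta$ in $M^\beta$ and Euclidean $K$-bundles $E_\pm\to F$, on whose fibres $\beta$ acts invertibly, with the following property. A neighborhood of $G\cdot C_\beta$ in $M$ is equivariantly diffeomorphic, by a map that is the identity on $F$, to a disc bundle in $G\times_K(E_+\oplus E_-)$ on which
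\[
f[g,z,v_+,v_-]=f(z)+|v_+|^2-|v_-|^2 .
\]
\end{proposition}

\begin{proof}
Let $\Sigma\subset\lie k$ be a small ball about $\beta$. It is a slice for the adjoint action. By equivariance $Y=\mu^{-1}(\Sigma)$ is a submanifold, and $G\times_KY$ is an open subset of $M$. The torus $A=\overline{\exp\R\beta}$ is central in $K$. Since $\mu(M^\beta)\subset\lie k$, the set $Y^A$ is open in $M^\beta$. Identify an invariant tubular neighborhood of $Y^A$ in $Y$ with part of the normal bundle $E$. By $A$-invariance, the fibre derivative of $f$ vanishes on the zero section.

Let $x\in C_\beta$. The map $d\mu_x:T_xY\to\lie k$ is $A$-invariant, so it kills $E_x$. By \eqref{square}, the Hessian of $f$ agrees with $Q=\Hess_x\mu^\beta$ on $E_x$.

For $\zeta\in\g$, the function $\zeta_M\mu^\beta=\langle\mu,[\beta,\zeta]\rangle$ vanishes on $Y$. So $T_xY$ is $Q$-orthogonal to $\g\cdot x$. Also $E_x$ is $Q$-orthogonal to $T_xM^\beta$, by $A$-invariance. Since $T_xM=\g\cdot x+T_xM^\beta+E_x$, a null vector of $Q|_{E_x}$ lies in $\ker Q\subset T_xM^\beta$, and so is zero. Hence the fibre Hessian of $f$ is nondegenerate over a neighborhood $F$ of $C_\beta$.

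It remains to apply the Morse lemma fibrewise. Taylor's formula gives $f(z,v)=f(z)+\langle L(z,v)v,v\rangle$ with $L$ symmetric and equivariant. For small $v$ put $R=(L(z,0)^{-1}L(z,v))^{1/2}$. Then $R^*L(z,0)R=L(z,v)$. Use $Rv$ as fibre coordinate, and let $E_\pm$ be the positive and negative subbundles of $L(z,0)$, with metrics $\pm L(z,0)$.
\end{proof}

\begin{lemma}\label{descend}
Let $s<t$. Let $V$ be a complete invariant vector field with flow $\phi$, such that $Vf\ge0$ everywhere and $Vf>0$ on $f^{-1}(s)$. Put
\[
D=\{x: f(x)\ge s\text{ and }f(\phi_\tau x)\le t\text{ for all }\tau\ge0\},\qquad \partial D=D\cap f^{-1}(s).
\]
Then $H_G(M_{\le t},M_{\le s};\eta)\to H_G(D,\partial D;\eta)$ is an isomorphism.
\end{lemma}

\begin{proof}
The compact sets $X_\tau=M_{\le s}\cup\phi_{-\tau}(M_{\le t})$ decrease to $M_{\le s}\cup D$. The backward flow, stopped on $M_{\le s}$, preserves $X_\tau$ and carries $M_{\le t}$ into $X_\tau$ in time $\tau$. So each inclusion $X_\tau\subset M_{\le t}$ is an equivariant homotopy equivalence. Now use continuity and excision.
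\end{proof}

Consider the following two conditions.
\begin{itemize}
\item[(F)] Each bounded subset of $\g$ meets only finitely many orbits $G\cdot\beta$ with $C_\beta\ne\emptyset$.
\item[(E)] For each $\beta\ne0$, the pullback of $\eta^1(\beta)$ to $M^\beta$ is exact near $C_\beta$.
\end{itemize}

\begin{proposition}\label{local}
Assume (F) and (E). Let $c>0$ be a critical value of $f$, and let $\beta$ run over representatives of the orbits with $\frac12|\beta|^2=c$ and $C_\beta\neq\emptyset$. For small $\eps>0$ there are compact $G_\beta$-invariant sets $B_\beta\subset M^\beta\cap f^{-1}[c-\eps,c]$, decreasing to $C_\beta$ as $\eps\to0$, with the following property. If $\partial B_\beta=B_\beta\cap f^{-1}(c-\eps)$, then the restriction
\[
H_G(M_{\le c+\eps},M_{\le c-\eps};\eta)\longrightarrow\bigoplus_\beta H_{G_\beta}(B_\beta,\partial B_\beta;\eta)
\]
is injective.
\end{proposition}

\begin{proof}
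In each model of Proposition \ref{normalform}, take the vector field $\widetilde W+v_+-v_-$. Here $W$ is the gradient of $f|_F$, and $\widetilde W$ is its horizontal lift for invariant metric connections on $E_\pm$. Patch these fields with the gradient of $f$, and cut off above the level $c+1$. We obtain an invariant field $V$ of the model form near each $G\cdot C_\beta$, with $Vf>0$ at every regular point of $M_{\le c+1}$.

Apply Lemma \ref{descend} with $s=c-\eps$ and $t=c+\eps$. As $c$ is an isolated critical value, $D\subset f^{-1}[c-\eps,c]$, and $D$ decreases to $\bigcup_\beta G\cdot C_\beta$ as $\eps\to0$. So for small $\eps$ it lies in the region where $V$ has the model form.

Fix $\beta$, and put $K=G_\beta$ and $B=B_\beta=D\cap F$. Along the flow, $|v_+|$ grows exponentially, $|v_-|$ decays exponentially, and $z$ follows $W$. Since $D$ is forward invariant, its part near $G\cdot C_\beta$ is $G\times_KD_\beta$, where
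\[
D_\beta=\{(z,v_-): z\in B,\ |v_-|^2\le f(z)-c+\eps\}.
\]
By \eqref{induce} it suffices to show that $H_K(D_\beta,\partial D_\beta;\eta)\to H_K(B,\partial B;\eta)$ is injective.

Let $P\subset E_-|_B$ be the disc bundle $|v_-|^2\le2\eps$. Let $P'$ be the union of its sphere bundle with $P|_{\partial B}$, and let $P''=P\cap M_{\le c-\eps}$, which contains $P'$. The inclusion $(D_\beta,\partial D_\beta)\subset(P,P'')$ is an excision. The set $P''\setminus P'$ is the product of $[0,1)$ with a sphere bundle over $B\setminus\partial B$, so its compactly supported cohomology vanishes. Thus
\[
H_K(D_\beta,\partial D_\beta;\eta)\cong H_K(P,P'';\eta)\cong H_K(P,P';\eta),
\]
compatibly with restriction to $(B,\partial B)$. Lemmas \ref{thom} and \ref{euler} finish the proof.
\end{proof}

\begin{corollary}\label{criterion}
Assume (F) and (E). Suppose that for all $c$ and $\beta$ as above, and small $\eps$, the composite
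\begin{equation}\label{conn}
H_G(M_{\le c-\eps};\eta)\to H_{G_\beta}(\partial B_\beta;\eta)\xrightarrow{\ \delta\ }H_{G_\beta}(B_\beta,\partial B_\beta;\eta)
\end{equation}
vanishes. Then $H_G(M;\eta)\to H_G(\mu^{-1}(0);\eta)$ is surjective.
\end{corollary}

\begin{proof}
By Proposition \ref{local} and naturality, the connecting map of the pair $(M_{\le c+\eps},M_{\le c-\eps})$ vanishes. So every class on $M_{\le c-\eps}$ extends to $M_{\le c+\eps}$. Lemma \ref{descend}, applied to a cut-off gradient field, shows that nothing changes across an interval of regular values. It also gives $H_G(M_{\le\eps};\eta)\cong H_G(\mu^{-1}(0);\eta)$ for small $\eps$.

A class on $\mu^{-1}(0)$ therefore extends successively to sets $M_{\le t_j}$ with $t_j\to\infty$. Restriction of germs is onto, so we can correct each representing cocycle by a coboundary to make it extend the previous one exactly. These cocycles glue to a cocycle on $M$.
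\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
By Remark \ref{shift}, let $G$ be connected and $a=0$. Condition (E) holds by hypothesis.

To check (F), let $T$ be a maximal torus, and let $x\in C_\beta$ with $\beta\in\lie t$. Let $S$ be the identity component of $T_x$. Then $\beta\in\lie s$, so $\beta$ is the orthogonal projection of $\mu(x)$ to $\lie s$. This projection of $\mu$ is constant on each component of $M^S$. Only finitely many $S$, and finitely many components of each $M^S$, arise from points of a compact set. As $\mu$ is proper, (F) follows.

Finally, $\mu^\beta=|\beta|^2$ on $M^\beta$ near $C_\beta$. So $f\ge c$ there by \eqref{square}. Hence $\partial B_\beta=\emptyset$ for small $\eps$, and Corollary \ref{criterion} applies.
\end{proof}

\section{Generalized moment maps}\label{gmm}

An $H$-twisted generalized complex structure is an endomorphism $\J$ of $TM\oplus T^*M$, orthogonal for the natural pairing and with $\J^2=-1$, whose $i$-eigenbundle is closed under the $H$-twisted Courant bracket \cite{Gua}. An action of $G$ preserving $\J$ and $H$ is \textbf{Hamiltonian} \cite{LT} if there are equivariant $\mu:M\to\g^*$ and $\alpha\in\Omega^1(M,\g^*)$ with
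\begin{equation}\label{ham}
\J d\mu^\xi=-\xi_M-\alpha^\xi,\qquad d_G(H+\alpha)=0 .
\end{equation}
In this section $G$ is connected and $\mu$ is proper. For a torus $S\subset G$, let $\mu_S$ be the orthogonal projection of $\mu$ to $\lie s$.

\subsection{Fixed point sets}
Let $\pi:T^*M\to TM$ be minus the $TM$-component of $\J|_{T^*M}$. It is invariant and skew, so
\begin{equation}\label{poisson}
\xi_M=\pi(d\mu^\xi),\qquad d\mu^\xi(\pi\theta)=-\theta(\xi_M).
\end{equation}
The following argument is from \cite[\S5]{BL}.

\begin{lemma}\label{normally}
If $d\mu^\xi_x=0$, then $x\in M^\xi$, and the linearization of $\xi_M$ at $x$ is $\pi_x\circ\Hess_x\mu^\xi$. In particular $\mu$ is normally nondegenerate.
\end{lemma}

\begin{proof}
Differentiate the first equation of \eqref{poisson}. The kernel of the linearization is $T_xM^\xi$.
\end{proof}

\begin{lemma}\label{fixed}
Let $S\subset G$ be a torus, $Z$ a component of $M^S$, and $\xi\in\lie s$.
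\begin{itemize}
\item[(i)] If $\mu^\xi|_Z$ has a local maximum or minimum, then it is constant.
\item[(ii)] If $\theta$ is an $S$-invariant $1$-form, then $\pi\theta$ is tangent to $Z$, and its flow on $Z$ preserves $\mu_S$.
\end{itemize}
\end{lemma}

\begin{proof}
Along $Z$, the $S$-invariant part of $TM\oplus T^*M$ is $TZ\oplus T^*Z$. It is preserved by $\J$ and contains $d\mu^\xi$ and $\alpha^\xi$. On $Z$, equation \eqref{ham} gives $\J d\mu^\xi=-\alpha^\xi$ and $d\alpha^\xi=\iota_{\xi_M}H=0$. So (i) follows from Lemma \ref{maxprin}. Part (ii) follows from invariance and \eqref{poisson}.
\end{proof}

\begin{lemma}\label{deeper}
Let $S\subset G_x$ be a torus and $\xi\in\lie s$. Let $Z\subset Z'$ be the components of $M^S$ and $M^\xi$ through $x$. If $\mu_S$ is constant on $Z$, then $\mu^\xi$ is constant on $Z'$.
\end{lemma}

\begin{proof}
For $\zeta\in\lie s$, the covector $d\mu^\zeta_x$ is $S$-invariant and vanishes on $T_xZ$, so it is zero. For generic $\zeta$, the image of the linearization of $\zeta_M$ is a complement of $T_xZ$. Hence $T_xM=T_xZ+\pi(T^*_xM)$ by Lemma \ref{normally}. Averaging over $A=\overline{\exp\R\xi}$ gives
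\[
T_xZ'=T_xZ+\pi\big((T_x^*M)^A\big).
\]
Choose $A$-invariant $1$-forms $\theta_j$ such that the vectors $\pi\theta_j(x)$ form a basis of a complement of $T_xZ$ in $T_xZ'$. Applied to $Z$, the flows of the fields $\pi\theta_j$ fill a neighborhood of $x$ in $Z'$. They preserve $\mu^\xi$ by Lemma \ref{fixed}(ii). So $\mu^\xi$ is constant near $x$ in $Z'$, and Lemma \ref{fixed}(i) applies.
\end{proof}

\subsection{Nondegeneracy of proper moment maps}

\begin{definition}
The \textbf{degenerate locus} $N\subset M$ is the union, over all $\xi\in\g$, of those components of $M^\xi$ on which $\mu^\xi$ is not constant.
\end{definition}

The set $N$ is invariant, and its points have stabilizers of positive dimension. It is preserved by the flow of any invariant vector field.

It is also closed. Indeed, suppose that a point $y$ of a linear slice at $x$ lies in $N$ on account of $\xi$. Then $\xi\in\g_y\subset\g_x$ fixes the segment from $x$ to $y$, so $x\in N$.

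If $N=\emptyset$, then $d\mu^\xi$ vanishes along $M^\xi$ by invariance. In that case $\mu$ is a nondegenerate abstract moment map by Lemma \ref{normally}, and $\alpha^\xi$ vanishes along $M^\xi$ by \eqref{ham}.

\begin{lemma}\label{lower}
Let $x\in N$ and $\beta=\mu(x)\ne0$. Suppose that either $df_x\ne0$, or $x\in C_\beta$ and the fibre of $E_-$ at $x$ is nonzero. Then every neighborhood of $x$ contains a point of $N$ where $f<f(x)$.
\end{lemma}

\begin{proof}
If $df_x\neq0$, follow the downward gradient flow of an invariant metric.

So let $x\in C_\beta$. Choose $\xi\in\g_x$ such that $\mu^\xi$ is not constant on the component of $M^\xi$ through $x$. Let $S$ be a maximal torus of $G_x$ with $\xi\in\lie s$. As $\beta$ is central in $\g_x$, we have $\beta\in\lie s$. Let $Z$ be the component of $M^S$ through $x$. By Lemma \ref{deeper}, $\mu_S$ is not constant on $Z$. In particular $Z\subset N$.

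Choose an $S$-irreducible real $2$-plane $\Pi$ in the fibre of $E_-$ at $x$. Its weights are $\pm w$, where $w\in\lie s$ and $\langle w,\beta\rangle>0$. There are two cases.

\emph{Case 1: $\mu^\zeta$ is not constant on $Z$ for some $\zeta\in\lie s$ orthogonal to $w$.} The small vectors $v\in\Pi$ lie in the component of $M^\zeta$ containing $Z$, hence in $N$. They satisfy $f(v)=f(x)-|v|^2$.

\emph{Case 2: there is no such $\zeta$.} Then $\mu_S|_Z=\beta+\varphi w$ for a nonconstant function $\varphi$ with $\varphi(x)=0$. By Lemma \ref{fixed}(i), $\varphi$ takes negative values arbitrarily near $x$. So there are points $z\in Z$, arbitrarily near $x$, with $|\mu_S(z)|<|\beta|$.

It remains to remove the other components of $\mu(z)$. Write the centralizer of $\lie s$ in $\g$ as an orthogonal sum $\lie s\oplus\lie l$. On $Z$ we have $\mu=\mu_S+\mu_{\lie l}$, with $\mu_{\lie l}(x)=0$. Let $\zeta_1,\dots,\zeta_k$ be a basis of $\lie l$. By maximality of $S$ we have $\lie l\cap\g_x=0$, so the $S$-invariant vectors $(\zeta_j)_M(x)$ are independent. Choose $S$-invariant $1$-forms $\theta_j$ dual to them at $x$.

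The flows of the fields $\pi\theta_j$ preserve $Z$ and $\mu_S|_Z$. By \eqref{poisson}, $d\mu^{\zeta_i}(\pi\theta_j)=-\delta_{ij}$ at $x$. By the implicit function theorem, these flows move each $z\in Z$ near $x$ to a point $z'\in Z$ with $\mu_{\lie l}(z')=0$, and $z'\to x$ as $z\to x$. For $z$ as above, $|\mu(z')|=|\mu_S(z)|<|\beta|$.
\end{proof}

\begin{theorem}\label{dichotomy}
If $M$ is connected, then either $N=\emptyset$ or $N$ meets every nonempty fibre of $\mu$.
\end{theorem}

\begin{proof}
Suppose that $N$ is nonempty and misses a nonempty fibre $\mu^{-1}(a)$. We may assume $a=0$. Indeed, the degenerate locus of $M\times\cO$ lies in $N\times\cO$, so it misses the zero level. It is nonempty because every $\xi$ has a zero on $\cO$.

Fix $x_0\in\mu^{-1}(0)$. For $t>0$ let $U_t$ be the component of $\{f<t\}$ containing $x_0$. These invariant open sets exhaust $M$. Since $N$ is closed and $f$ is proper, $U_t$ misses $N$ for small $t$. So
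\[
c=\sup\{t:U_t\cap N=\emptyset\}
\]
is positive and finite, and $U:=U_c=\bigcup_{t<c}U_t$ misses $N$.

Let $x\in\overline U\setminus U$, so that $f(x)=c$. We claim that $x\notin N$, and that $\overline U$ contains a neighborhood of $x$ in $M_{\le c}$. Put $\beta=\mu(x)$.

First we exclude the possibility that $x\in C_\beta$ and $E_-$ has rank zero at $x$. In that case take a point of $U$ near $x$, move it by $G$ into $E_+$, and contract $v_+$ to zero. This gives a point $z\in U$ in the component of $M^\beta$ through $x$. Since $f(z)<c$, equation \eqref{square} gives $\mu^\beta(z)<|\beta|^2=\mu^\beta(x)$. So $z\in N$, a contradiction.

In the remaining cases, $x$ has an open neighborhood $O$ such that $O\cap\{f<c\}$ is connected and is dense in $O\cap M_{\le c}$. This is clear if $df_x\ne0$. If $x\in C_\beta$, use Proposition \ref{normalform} and take
\[
O=O_1\times O_2\times\{|v_+|<\rho\}\times\{|v_-|<\rho\}.
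\]
Here $O_1$ is a ball in $G/G_\beta$, and $O_2$ is a ball in $F$ on which $f<c+\rho^2/4$. Contracting $v_+$ and pushing $v_-$ outward both decrease $f$. This gives density. It also joins every point of $O\cap\{f<c\}$, within that set, to the subset $\{v_+=0,\ |v_-|\ge\rho/2\}$ of $O\cap\{f<c\}$. This subset is connected because $E_-$ has positive even rank.

The connected set $O\cap\{f<c\}$ meets $U$, so it lies in $U$. Hence $O\cap M_{\le c}\subset\overline U$, and Lemma \ref{lower} shows that $x\notin N$. This proves the claim.

Thus $\overline U$ is open and closed in the compact set $M_{\le c}$, and it misses $N$. Choose disjoint open sets $O'\supset\overline U$ and $O''\supset M_{\le c}\setminus\overline U$ with $O'\cap N=\emptyset$. By properness, $\{f<t\}\subset O'\cup O''$ for some $t>c$. Then $U_t\subset O'$ misses $N$, contrary to the definition of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
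The statement involves only the identity component of $G$. A fibre with finite stabilizers misses $N$. So $N=\emptyset$ by Theorem \ref{dichotomy}.
\end{proof}

For compact $M$, the next statement is Nitta's theorem.

\begin{corollary}\label{bounded}
If some $\mu^\zeta$ is proper and bounded below, then $N=\emptyset$.
\end{corollary}

\begin{proof}
We may assume that $M$ is connected. Averaging $\zeta$ over $G$ preserves the hypothesis, so we may assume that $\zeta$ is central. The set where $\mu^\zeta$ is minimal is a nonempty union of fibres of $\mu$. By Theorem \ref{dichotomy}, it suffices to show that it misses $N$.

Let $x$ be a minimum point, so that $\zeta\in\g_x$, and let $\xi\in\g_x$. Let $S\subset G_x$ be a torus with $\xi,\zeta\in\lie s$, and let $Z$ be the component of $M^S$ through $x$. By Lemma \ref{fixed}(i), $\mu^\zeta$ is constant on $Z$, so $Z$ is compact. By the same lemma, $\mu_S$ is constant on $Z$. Lemma \ref{deeper} now shows that $x\notin N$.
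\end{proof}

\section{Kirwan surjectivity and its limits}\label{final}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
We may assume that $G$ is connected, and we may discard the components of $M$ that miss $\mu^{-1}(a)$. Then $N=\emptyset$, by Corollary \ref{bounded} in case (a) and by Theorem \ref{dichotomy} in case (b). So $\mu$ is a nondegenerate abstract moment map, and $\alpha^\xi$ vanishes along $M^\xi$. Apply Theorem \ref{abstract} with $\eta=H+\alpha$ and with $\eta=0$.
\end{proof}

In case (c) the locus $N$ may be nonempty. We use Bailey's theorem \cite{Bai}: up to a diffeomorphism and a $B$-field transform, a generalized complex manifold is locally the product of a symplectic manifold and a holomorphic Poisson manifold.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Rank zero is trivial. By Remark \ref{shift}, let $G$ be connected of rank one and let $a=0$. Put $\eta=H+\alpha$. Let $T$ be a maximal torus and $\xi\in\lie t$ a unit vector. Every $\beta\ne0$ is conjugate to a multiple of $\xi$, for which $G_\beta=T$ and $M^\beta=M^T$.

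The restriction of $\J$ makes $M^T$ a twisted generalized complex manifold \cite[Proposition 4.2]{BL}. On $M^T$ we have $\mu=\varphi\xi$ for a proper function $\varphi$. The form $\gamma=\alpha^\xi|_{M^T}$ is closed, and $\J d\varphi=-\gamma$. For $s\neq0$ we have $C_{s\xi}=\Crit(\varphi)\cap\varphi^{-1}(s)$.

Take one of Bailey's charts on $M^T$, and a primitive $h$ of $\gamma$ on it. A $B$-field transform fixes covectors, so $\J d\varphi=-dh$ also holds for the product structure. This equation forces $\varphi$ and $h$ to be constant along the symplectic factor. It also forces one of $\varphi\pm ih$ to be holomorphic on the other factor.

A holomorphic function is locally constant on its critical set. So $\varphi$ and $h$ are locally constant on $\Crit(\varphi)$. For $\varphi$, together with properness, this gives (F). For $h$, it shows that the local primitives of $\gamma$ vanishing on $\Crit(\varphi)$ patch together near that set. This gives (E).

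It remains to show that \eqref{conn} vanishes. The set $\partial B_\beta$ lies in $X=M^T\cap f^{-1}(c-\eps)$. This is a union of regular levels of $\varphi$, hence a closed manifold. Since $\J$ has no real eigenvectors, $d\varphi$ and $\gamma$ are independent along $X$. So $\gamma$ pulls back to a nowhere zero form on $X$, and by Lemma \ref{novikov} a power of $u$ annihilates $H_T(X;\eta)$.

The map \eqref{conn} factors through the $u$-linear map
\[
H_T(X;\eta)\to H_T(B_\beta,\partial B_\beta;\eta).
\]
By Lemma \ref{euler}, $u$ is injective on the target. So this map is zero, and Corollary \ref{criterion} applies.
\end{proof}

\begin{remark}
The twisting is essential in (c). Let a circle act trivially on the complex manifold $\C\setminus\{\pm1\}$, with $\mu=1+\log|z^2-1|$ and $\alpha=\pm d\arg(z^2-1)$, the sign being fixed by \eqref{ham}. The zero level consists of two circles, so the ordinary Kirwan map is not onto in degree zero.
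\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $S\subset G$ be a $2$-torus, and let $\lambda_1,\lambda_2$ be an orthonormal basis of $\lie s$. On $C=\C\setminus\{0,1\}$ put
\[
w_1=z,\quad w_2=1-z,\quad m_j=\log|w_j|,\quad \gamma_j=d\arg w_j .
\]
Then $i\,dm_j\wedge dz=\gamma_j\wedge dz$. Let
\[
M=T^*(G/S)\times C=(G\times_S\lie s^\perp)\times C,
\]
with $G$ acting on the first factor.

Let $\Theta_0$ be the closed equivariant extension of the canonical symplectic form of $T^*(G/S)$, with moment map $[g,\nu]\mapsto\Ad_g\nu$. For $j=1,2$, let $\Theta_j$ be the pullback of the equivariant symplectic form of the coadjoint orbit of $\lambda_j$ under $[g,\nu]\mapsto\Ad_g\lambda_j$. Define a $2$-form $\omega$, a map $\mu$ and an equivariant $3$-form $\eta$ by
\[
\omega+\mu=\Theta_0+m_1\Theta_1+m_2\Theta_2,\qquad
\eta=H+\alpha=\gamma_1\wedge\Theta_1+\gamma_2\wedge\Theta_2 .
\]
Then $d_G\eta=0$ and $d_G(\omega+\mu)=\sum_j dm_j\wedge\Theta_j$. Therefore
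\begin{equation}\label{spinor}
(d_G-\eta\wedge)\big(e^{i(\omega+\mu)}\wedge dz\big)=0 .
\end{equation}

On each $T^*(G/S)\times\{z\}$, the form $\omega$ is the canonical form plus a pullback from $G/S$, so it is nondegenerate. Hence $\sigma=e^{i\omega}\wedge dz$ is an invariant nondegenerate pure spinor. It defines an invariant generalized almost complex structure $\J$, whose $i$-eigenbundle is the annihilator of $\sigma$. Equation \eqref{spinor} says that
\[
d\sigma=H\wedge\sigma,\qquad (\xi_M+\alpha^\xi-i\,d\mu^\xi)\cdot\sigma=0 .
\]
The first equation makes $\J$ an $H$-twisted generalized complex structure \cite{Gua}. The second gives $\J d\mu^\xi=-\xi_M-\alpha^\xi$. So the action is Hamiltonian.

The moment map
\[
\mu([g,\nu],z)=\Ad_g\big(\nu+m_1(z)\lambda_1+m_2(z)\lambda_2\big)
\]
is proper, because $(m_1,m_2):C\to\R^2$ is proper. Its zero level is $G/S\times\{e^{\pm i\pi/3}\}$. At these two values of $z$ the ratio $z/(1-z)$ is not real, so $dm_1$ and $dm_2$ are independent. Thus $0$ is a regular value.

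Since $H_G^3(G/S)=H^3(BS)=0$, we have $\eta=d_Gb$ on the zero level for some $b$. Take the twisted cocycle equal to $e^{-b}$ on one of the two orbits and to $0$ on the other. Its degree zero component takes the values $1$ and $0$. A twisted coboundary has no degree zero component. The degree zero component of a twisted cocycle on $M$ is invariant and locally constant, hence constant, as $M/G$ is connected. So this class does not extend to $M$.
\end{proof}

\appendix

\section{Maximum principle and unique continuation}

The maximum principle below is the one used in \cite{Nit} and \cite[Appendix A]{BL}. We combine it with unique continuation.

\begin{lemma}\label{maxprin}
Let $Z$ be a connected manifold and $\J$ an orthogonal complex structure on $TZ\oplus T^*Z$. Let $\varphi$ be a real function such that $\J d\varphi$ is a closed $1$-form. If $\varphi$ has a local maximum or minimum, then it is constant.
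\end{lemma}

\begin{proof}
Diagonalize the natural pairing with respect to a $\J$-invariant positive definite metric. This gives a $\J$-invariant splitting $TZ\oplus T^*Z=C_+\oplus C_-$ into positive and negative subbundles. As $T^*Z$ is isotropic, the projection $p:T^*Z\to C_+$ is an isomorphism. The almost complex structure $I=p^{-1}\J p$ on $T^*Z$ satisfies $I\,d\varphi=\J d\varphi$. So $d(I\,d\varphi)=0$.

Contract this equation with the fundamental bivector of an $I$-invariant metric. The result is $\Delta\varphi+V\varphi=0$ for a smooth vector field $V$. By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, $\varphi$ is constant near a local extremum. By Aronszajn's theorem \cite{Ar}, a solution of this equation on a connected manifold that is constant on an open set is constant.
\end{proof}

\section{A vanishing theorem}

The following is a twisted form of the vanishing of Novikov cohomology for a closed $1$-form without zeros. The proof uses Witten's deformation \cite{Wi}.

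\begin{lemma}\label{novikov}
Let $X$ be a closed manifold, $H$ a closed $3$-form, and $\gamma$ a closed nowhere zero $1$-form. Then a power of $u$ annihilates the cohomology of $(\Omega(X)[[u]],\,d+H+u\gamma)$.
\end{lemma}

\begin{proof}
Choose a metric, and let $\gamma^\sharp$ be the vector field dual to $\gamma$. For $s\in\C$ put $D_s=d+H+s\gamma$ and $D_s'=(d+H)^*+s\iota_{\gamma^\sharp}$. Then
\[
\Delta_s:=D_sD_s'+D_s'D_s=\Delta_0+sP+s^2|\gamma|^2 .
\]
Here $\Delta_0$ is elliptic and nonnegative. The operator $P$ has order zero, because the sum of a Lie derivative and its adjoint does. So $\Delta_s$ is invertible for large real $s$.

By the analytic Fredholm theorem, $\Delta_s^{-1}$ is meromorphic in $s$ on every Sobolev space. Its Laurent series at $0$ has the form $u^{-k}\Gamma(u)$, where $\Gamma$ is a power series of operators on smooth forms. Since $D_u^2=0$, the operator $D_u$ commutes with $\Delta_u$, and hence with $\Gamma$. If $D_u\omega=0$, then
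\[
u^k\omega=\Delta_u\Gamma\omega=D_u(D_u'\Gamma\omega).\qedhere
\]
\end{proof}

\end{document}
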